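\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\Shv}{\on{Shv}}
\newcommand{\Frob}{\on{Frob}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Gal}{\on{Gal}}
\newcommand{\Typ}{\on{Typ}}
\newcommand{\Def}{\on{Def}}
\newcommand{\Vect}{\on{Vect}}
\newcommand{\ev}{\on{ev}}
\newcommand{\cl}{\on{cl}}
\newcommand{\mult}{\on{mult}}
\newcommand{\CHom}{\mathcal{H}om}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\Fq}{{\mathbb F_q}}
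\newcommand{\Ql}{{\mathbb Q_\ell}}
\newcommand{\Qlb}{{\overline{\mathbb Q}_\ell}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CU}{\mathcal U}
\newcommand{\CY}{\mathcal Y}

\begin{document}

\title{The categorical trace of Frobenius on all \'etale sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the categorical trace of Frobenius on the category of all \'etale sheaves on a variety over a finite field.
With coefficients in any discrete ring, the trace is concentrated in degree zero, and it is the ring of functions on the variety
that are definable over pseudo-finite fields. With coefficients in $\Qlb$, it has no negative cohomology, and its $H^0$ has a basis
indexed by the Frobenius-invariant irreducible perverse sheaves. It does have positive cohomology, which is due to non-arithmetic sheaves.
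The $\ell$-adic description in non-positive degrees extends to $\Bun_G$ with any level structure.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{The trace of Frobenius}

\sssec{}

Gaitsgory, Kazhdan, Rozenblyum and Varshavsky \cite{GKRV} proposed to obtain automorphic functions, shtukas and excursion operators
by applying the categorical trace to $\Shv(\Bun_G)$ and its Frobenius endofunctor. They carried this out in a topological model.

In the \'etale setting, the first object that this proposal produces is
\begin{equation}\label{e:object}
\Tr(\Frob_*,\Shv(Y)).
\end{equation}
It makes sense for any scheme or stack $Y$ over $\overline{\BF}_q$ with a model $Y_0$ over $\Fq$. Taking stalks gives the \emph{local term map}
from \eqref{e:object} to the space of functions on $Y_0(\Fq)$. For a scheme, this map would be an isomorphism if
$$\Shv(Y)\otimes\Shv(Y)\to\Shv(Y\times Y)$$
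were an equivalence. That functor is only fully faithful, see \cite[Sect. A.2]{GKRV}.

\sssec{}

Later work has found two ways around this difficulty. Arinkin, Gaitsgory, Kazhdan, Raskin, Rozenblyum and Varshavsky \cite{AGKRRV}
replace $\Shv(\Bun_G)$ by the subcategory of sheaves with nilpotent singular support, and prove that its trace is the space of compactly
supported unramified automorphic functions. Gaitsgory, Rozenblyum and Varshavsky \cite{GRV} change the ambient 2-category,
so that the K\"unneth formula holds by construction.

About \eqref{e:object} itself, one knows that the local term map is compatible with the $!$-direct image \cite{GV}.
To our knowledge, the object \eqref{e:object} has not been computed, even for $Y=\mathbb A^1$. We compute it here.

\ssec{What is proved in this paper?}

\sssec{}

The starting observation is that \eqref{e:object} can be evaluated at more points than those of $Y_0(\Fq)$.
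Let $\Omega\supset\overline{\BF}_q$ be an algebraically closed field, and let $\sigma$ be \emph{any} automorphism of $\Omega$
that acts on $\overline{\BF}_q$ as $a\mapsto a^q$. Then each point of $Y_0(\Omega^\sigma)$ defines a linear functional on \eqref{e:object}.

Up to an evident equivalence, such points form a set $\Typ(Y_0)$ that contains $Y_0(\Fq)$. Model theorists know it as a space of types
in the theory of pseudo-finite fields. It comes with a notion of \emph{definable} function, see Sect.~\ref{ss:definable}.
For example, the characteristic function of the condition ``$y$ is a square in $\Omega^\sigma$'' is definable on $\mathbb A^1$.

\sssec{}

Our first result, Theorem~\ref{t:discrete}, says that these functionals account for the entire trace.
For any scheme $Y_0$ of finite type and any commutative ring $\Lambda$, evaluation is an isomorphism
\begin{equation}\label{e:main intro}
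\Tr(\Frob_*,\Shv(Y,\Lambda))\simeq\{\text{definable functions }\Typ(Y_0)\to\Lambda\}.
\end{equation}
In particular, the left-hand side is concentrated in degree $0$. This includes $\Lambda=\BZ/\ell^n$ for every prime $\ell$, also for $\ell=p$.
The local term map becomes restriction of functions to $Y_0(\Fq)$.

\sssec{}

With $\Qlb$-coefficients the answer has a different shape. Theorems~\ref{t:rational} and \ref{t:higher} say the following about \eqref{e:object}:

\medskip
\noindent--It is concentrated in degrees $[0,\dim Y]$.

\medskip
\noindent--Its $H^0$ embeds into the space of functions on $\Typ(Y_0)$, and has a basis formed by the classes of the
Frobenius-invariant irreducible perverse sheaves.

\medskip
\noindent--Its $H^1$ has uncountable dimension as soon as $Y_0$ contains a geometrically irreducible curve.

\medskip
\noindent--All positive cohomology disappears on the subcategory generated by the irreducible perverse sheaves that are fixed by a power of Frobenius.

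\medskip

Theorem~\ref{t:integral} reconciles the two answers: with $\BZ_\ell$-coefficients the positive cohomology is uniquely $\ell$-divisible,
and so it cannot be seen modulo $\ell^n$.

Finally, Theorem~\ref{t:stacks} treats stacks. It determines the trace of Frobenius on the whole of $\Shv(\Bun_G,\Qlb)$,
with an arbitrary level structure, in non-positive degrees.

\sssec{}

These results fall short of the goal that motivates them, and we should say by how much. We compute the trace of Frobenius alone,
and not its composition with a Hecke functor. So we obtain nothing new about the cohomology of shtukas with legs,
and no new case of the Langlands correspondence. The positive $\ell$-adic cohomology is described explicitly only for curves.

\sssec{}

Several ingredients come from elsewhere. The space $\Typ(Y_0)$ goes back to Ax \cite{Ax}. The vanishing of higher cohomology in
\eqref{e:main intro} rests on a fact about Galois groups, Lemma~\ref{l:free}. In model-theoretic terms it says that algebraic closure
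coincides with definable closure, a phenomenon found by Beyarslan and Hrushovski \cite{BH}; we include a direct proof.
We use the additivity of traces proved by Hoyois, Scherotzke and Sibilla \cite{HSS}. The use of weights to kill higher Hochschild homology
is familiar from the study of Hecke categories, see, e.g., \cite{BCHN}. In our situation the weights are supplied by
L.~Lafforgue's purity theorem \cite{La}, and the sheaves that have no weights need a separate argument.

\ssec{Organization of the paper}

In Sect.~\ref{s:local} we define the evaluation maps and reduce the study of the trace to the scheme-theoretic points of $Y_0$.
In Sect.~\ref{s:discrete} we prove \eqref{e:main intro}. Sect.~\ref{s:adic} deals with $\ell$-adic coefficients,
and Sect.~\ref{s:stacks} with $\Bun_G$.

\ssec{Notation and conventions}

\sssec{}

We let $k$ be an algebraic closure of $\Fq$, and $p$ its characteristic. Schemes over $\Fq$ are separated and of finite type, except for spectra of fields.
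An object over $\Fq$ carries the subscript $0$, and omitting the subscript means base change to $k$.

\sssec{}

Our conventions on DG categories are those of \cite{GKRV}. Thus $\Vect$ is the DG category of complexes of modules over the ring of coefficients $\Lambda$,
and $\CC^c\subset\CC$ is the subcategory of compact objects. All degrees are cohomological.
For a profinite set $P$, we write $C(P,\Lambda)$ for the module of locally constant functions on it.

\section{Localizing the trace}\label{s:local}

In this section we collect the formal properties of traces that we need, and show that a cohomology class of \eqref{e:object}
is determined by its restrictions to the points of $Y_0$.

\ssec{Recollections on traces}

\sssec{}\label{sss:pairs}

By a \emph{pair} $(\CC,\Phi)$ we mean a compactly generated DG category with an auto-equivalence. A morphism of pairs is a continuous functor
that preserves compactness, together with an isomorphism that intertwines the two auto-equivalences.

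The trace $\Tr(\Phi,\CC)\in\Vect$ is functorial in pairs. A compact object $c$ with a map $\alpha:c\to\Phi(c)$ has a class
$\cl(c,\alpha)\in H^0(\Tr(\Phi,\CC))$, which is also functorial. See \cite[Sects. 3.2 and 3.4]{GKRV}.

\sssec{}\label{sss:Hochschild}

Let $\Sigma$ be a set of compact generators of $\CC$, stable under $\Phi$ up to isomorphism. Then $\Tr(\Phi,\CC)$ is computed by the twisted Hochschild complex.
This is the geometric realization of the simplicial object with terms
\begin{equation}\label{e:Hochschild}
\bigoplus_{c_0,\dots,c_m\in\Sigma}\CHom(c_0,c_1)\otimes\dots\otimes\CHom(c_{m-1},c_m)\otimes\CHom(c_m,\Phi(c_0)).
\end{equation}
The class $\cl(c,\alpha)$ is the image of $\alpha$ from the term $m=0$. It follows that the trace commutes with filtered colimits of pairs and with extension of scalars.

\sssec{}\label{sss:localization}

Let $\CC'\subset\CC$ be a $\Phi$-stable full subcategory generated by objects of $\CC^c$. By \cite[Theorem 3.4]{HSS}, we have an exact triangle
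$$\Tr(\Phi,\CC')\to\Tr(\Phi,\CC)\to\Tr(\Phi,\CC/\CC').$$

\sssec{}\label{sss:rigid}

Suppose that $\CC$ is rigid symmetric monoidal and that $\Phi$ is symmetric monoidal. Let $\mult^R$ be the right adjoint of
$\mult:\CC\otimes\CC\to\CC$, and put $R_\CC:=\mult^R(\mathbf 1)$. Then, by \cite[Sect. 4.2.1]{GKRV},
\begin{equation}\label{e:rigid}
\Tr(\Phi,\CC)\simeq\CHom\big(\mathbf 1,\mult\circ(\Phi\otimes\on{Id})(R_\CC)\big).
\end{equation}
Let $\omega:\CC\to\Vect$ be a symmetric monoidal functor and let $\gamma:\omega\circ\Phi\simeq\omega$. The map of traces induced by $(\omega,\gamma)$ is
\begin{equation}\label{e:rigid ev}
\Tr(\Phi,\CC)\overset{\omega}\to\big((\omega\circ\Phi)\otimes\omega\big)(R_\CC)\overset{\gamma}\simeq
\omega(\mult\circ\mult^R(\mathbf 1))\to\omega(\mathbf 1)=\Lambda.
\end{equation}
This is the definition in \cite[Sect. 3.2.1]{GKRV}, combined with the fact that the dual of $\omega^R$ is $\omega$, see \cite[Chapter 1, Lemma 9.2.6]{GR}.

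\ssec{Sheaves and Frobenius points}

\sssec{}

Let $Y_0$ be a scheme. We consider two kinds of coefficients.

\medskip
\noindent--\emph{Discrete coefficients.} For a commutative ring $\Lambda$, we let $\Shv(Y,\Lambda)$ be the unbounded derived category of \'etale sheaves of $\Lambda$-modules.
The \'etale cohomological dimension is finite, also for non-torsion sheaves. Hence this category is compactly generated by the objects $j_!\Lambda$ for $j$ \'etale,
and its compact objects are the constructible complexes with perfect stalks. See \cite[Sect. 1.1]{CD} and \cite[Proposition 6.4.8]{BS}.

\medskip
\noindent--\emph{$\ell$-adic coefficients}, with $\ell\neq p$. For $\Lambda=\BZ_\ell,\Ql$ or $\Qlb$, we let $\Shv(Y,\Lambda)$ be the ind-completion of $D^b_c(Y,\Lambda)$,
as in \cite[Sect. A.1]{GKRV}.

\medskip

The rest of this section applies to both kinds. Let $\Frob:Y\to Y$ be the geometric Frobenius. Put
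$$\Phi:=\Frob_*,\qquad \Tr(Y):=\Tr(\Phi,\Shv(Y,\Lambda)).$$
The $*$-pullback makes $\Tr(Y)$ contravariant in $Y_0$.

Let $\phi$ be the automorphism of $Y$ induced by the automorphism $a\mapsto a^q$ of $k$. The composite $\Frob\circ\,\phi$ is the absolute Frobenius,
which acts trivially on the \'etale site. So $\Phi\simeq\phi^*$.

\sssec{}

A \emph{Frobenius point} of $Y_0$ is a triple $(\Omega,\sigma,y)$, where $\Omega\supset k$ is an algebraically closed field, $\sigma$ is an automorphism of $\Omega$
that acts on $k$ as $a\mapsto a^q$, and $y\in Y_0(\Omega^\sigma)$.

The corresponding geometric point $\bar y:\Spec(\Omega)\to Y$ satisfies $\phi\circ\bar y=\bar y\circ\Spec(\sigma)$. Since $\Spec(\sigma)$ acts trivially on
$\Shv(\Spec(\Omega),\Lambda)=\Vect$, we obtain an isomorphism
\begin{equation}\label{e:path}
\bar y^*\circ\Phi\simeq\bar y^*.
\end{equation}
Thus $\bar y^*$ is a morphism of pairs $(\Shv(Y,\Lambda),\Phi)\to(\Vect,\on{Id})$, and it induces a map $\ev_y:\Tr(Y)\to\Lambda$.

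\sssec{}

For a point $\eta\in Y_0$ with residue field $\kappa$, choose an algebraic closure $\bar\kappa\supset k$. Let $G_\eta$ be the group of automorphisms of $\bar\kappa$ over $\kappa$
that fix $k$. Let $P_\eta$ be the set of those that act on $k$ as $a\mapsto a^q$.

If $\kappa\otimes_{\Fq}k$ is a field, then $P_\eta$ is a coset of $G_\eta$. Otherwise $P_\eta$ is empty. The group $G_\eta$ acts on $P_\eta$ by conjugation. Set
$$\Typ(Y_0):=\bigsqcup_{\eta\in Y_0}P_\eta/G_\eta.$$

A Frobenius point defines an element of $\Typ(Y_0)$: restrict $\sigma$ to the algebraic closure in $\Omega$ of the residue field at the image of $y$.
The map $\ev_y$ depends only on this element. So we obtain a map
$$\ev:H^0(\Tr(Y))\to\{\text{functions }\Typ(Y_0)\to\Lambda\}.$$
Its restriction to $Y_0(\Fq)\subset\Typ(Y_0)$ is the local term map.

For a compact object $\CF$ with a Weil structure $\alpha:\CF\simeq\Phi(\CF)$, we call $\ev(\cl(\CF,\alpha))$ the \emph{trace function} of $\CF$. Its value at $y$ is the trace of
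the endomorphism of $\CF_{\bar y}$ given by $\alpha$ and \eqref{e:path}.

\ssec{Reduction to points}

\sssec{}

By a stratification of $Y_0$ we mean a finite partition into the successive differences of a chain of closed subsets, taken with their reduced structure.

\begin{lem}\label{l:additive}
For a stratification of $Y_0$ with strata $S_0$, restriction is an isomorphism $\Tr(Y)\to\bigoplus\Tr(S)$.
\end{lem}

\begin{proof}
It suffices to consider an open embedding $j:U\to Y$ and its complement $i:Z\to Y$. By Sect.~\ref{sss:localization}, the functors $j_!$ and $i^*$ give an exact triangle
$\Tr(U)\to\Tr(Y)\to\Tr(Z)$. The functor $j^*$ provides a retraction of its first map.
\end{proof}

\sssec{}\label{sss:Noether}

For $\eta\in Y_0$, a \emph{patch} at $\eta$ is a non-empty open subscheme $U_0$ of the reduced closure of $\eta$.
Suppose that a patch is given at every point of $Y_0$. By Noetherian induction, there is then a stratification of $Y_0$ each of whose strata is an open subscheme of
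one of the given patches.

Let $\Shv(\eta)$ be the ind-completion of $\on{colim}\,\Shv(U,\Lambda)^c$, the colimit being taken over the patches at $\eta$. By Sect.~\ref{sss:Hochschild},
\begin{equation}\label{e:colimit}
\Tr(\eta):=\Tr(\Phi,\Shv(\eta))\simeq\on{colim}\,\Tr(U).
\end{equation}

\begin{prop}\label{p:pointwise}\hfill

\noindent{\em(a)} An element of $H^i(\Tr(Y))$ vanishes if its image in $H^i(\Tr(\eta))$ vanishes for every $\eta\in Y_0$.

\noindent{\em(b)} If $P_\eta$ is empty, then $\Tr(\eta)=0$.
\end{prop}

\begin{proof}
In (a), the element vanishes on a patch at each point, by \eqref{e:colimit}. Hence it vanishes on all strata of some stratification, and we apply Lemma~\ref{l:additive}.

In (b), the category $\Shv(\eta)$ is a product of $r>1$ categories, which $\Phi$ permutes cyclically. Choose generators each of which lies in one factor. Then every term of \eqref{e:Hochschild} is zero.
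\end{proof}

\section{Discrete coefficients}\label{s:discrete}

Throughout this section $\Lambda$ is an arbitrary commutative ring. We express $\Tr(\eta)$ through Galois cohomology, and then show that this cohomology lives in degree $0$.

\ssec{Definable functions}\label{ss:definable}

\sssec{}

For a connected scheme $S_0$, let $G(S_0)$ be the kernel of $\pi_1(S_0)\to\Gal(k/\Fq)$, and let $P(S_0)\subset\pi_1(S_0)$ be the preimage of the automorphism $a\mapsto a^q$.
The set $P(S_0)$ is empty unless $S$ is connected. Functoriality of $\pi_1$ gives a map
$$\Typ(S_0)\to P(S_0)/G(S_0),$$
where $G(S_0)$ acts by conjugation.

Call a function on $\Typ(S_0)$ \emph{elementary} if it is the pullback of an element of $C(P(S_0),\Lambda)^{G(S_0)}$. Call a function on $\Typ(Y_0)$ \emph{definable}
if $Y_0$ has a stratification with connected strata, on each of which the function is elementary. Definable functions form a ring $\Def(Y_0,\Lambda)$.

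\begin{thm}\label{t:discrete}
The complex $\Tr(\Frob_*,\Shv(Y,\Lambda))$ is concentrated in degree $0$, and $\ev$ identifies it with $\Def(Y_0,\Lambda)$.
\end{thm}

\begin{rem}
The terminology is explained by two classical facts, which we will not use.

First, consider pseudo-finite fields $F$ in which $\Fq$ is relatively algebraically closed. By \cite{Ax} and Galois stratification \cite{FJ}, the set $\Typ(Y_0)$ is the space
of complete types of points of $Y_0(F)$. Our definable functions are the finite-valued functions whose level sets are first-order definable over $\Fq$.

Second, a definable function involves finitely many finite Galois covers. If $m$ is congruent to $1$ modulo their degrees, the function can be evaluated at the
Frobenius element of any point of $Y_0(\BF_{q^m})$. By Chebotarev's theorem, these values determine it. So the trace records functions on the sets $Y_0(\BF_{q^m})$ as $m\to1$ in $\widehat\BZ$.
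\end{rem}

\ssec{The trace on representations of the fundamental group}

\sssec{}

Let $S_0$ be an affine scheme, or the spectrum of a finitely generated field, and assume that $S$ is connected. Fix a geometric point $\bar s$ of $S$, and write
$G=G(S_0)=\pi_1(S,\bar s)$ and $P=P(S_0)$.

The group $G$ has finite cohomological dimension. For fields this is classical. For affine schemes it follows from Artin vanishing and from Achinger's theorem \cite{Ac}
that every connected affine scheme in characteristic $p$ is a $K(\pi,1)$. The same finiteness then holds for all discrete $G$-modules \cite[I.3.2]{Se}, and for the group $G\times G$.

Let $\Rep(G)$ be the derived category of discrete $\Lambda[G]$-modules. By the above, it is compactly generated by the modules $\Lambda[G/G']$, where $G'$ runs over the open subgroups.
These are dualizable and include the unit, so $\Rep(G)$ is rigid. Pullback of finite \'etale covers along $\phi$ defines an auto-equivalence $\Phi$ of $\Rep(G)$, and
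$\Rep(G)\to\Shv(S,\Lambda)$ is a morphism of pairs.

\begin{prop}\label{p:group}
We have $\Tr(\Phi,\Rep(G))\simeq R\Gamma(G,C(P,\Lambda))$, where $G$ acts on $P$ by conjugation. The composite
$$C(P,\Lambda)^G=H^0(\Tr(\Phi,\Rep(G)))\to H^0(\Tr(S))\overset{\ev}\longrightarrow\{\text{functions on }\Typ(S_0)\}$$
is the pullback along $\Typ(S_0)\to P/G$.
\end{prop}

\begin{proof}
The functor $\Rep(G)\otimes\Rep(G)\to\Rep(G\times G)$ takes compact generators to compact generators. It is fully faithful on them, because
$$R\Gamma(G',\Lambda)\otimes R\Gamma(G'',\Lambda)\simeq R\Gamma(G'\times G'',\Lambda)$$
by the Eilenberg--Zilber theorem for locally constant cochains. So it is an equivalence. It identifies $\mult$ with restriction to the diagonal.
Hence $R:=R_{\Rep(G)}$ is the coinduced module $C(G,\Lambda)$.

In intrinsic terms, let $\omega_1,\omega_2$ be the fiber functors at two geometric points of $S$. Then $(\omega_1\otimes\omega_2)(R)$ is the module of locally constant functions on the set of
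\'etale paths between these points. For $\omega_1=\omega_2$, the counit $\mult(R)\to\Lambda$ is evaluation at the trivial path.

Take $\omega_2=\bar s^*$ and $\omega_1=\bar s^*\circ\Phi$. Projection to $S_0$ identifies the paths between $\phi(\bar s)$ and $\bar s$ with $P$, and the diagonal action of $G$ with conjugation.
The first assertion now follows from \eqref{e:rigid}.

For a Frobenius point $(\Omega,\sigma,y)$ we may take $\bar s=\bar y$. The isomorphism \eqref{e:path} is then the path that corresponds to the image of $\sigma$ in $P$.
By \eqref{e:rigid ev}, the map $\ev_y$ is evaluation at this element.
\end{proof}

\ssec{Digression: centralizers in Galois groups}

The next lemma is the only step in the proof of Theorem~\ref{t:discrete} that uses the action of Frobenius on roots of unity.

\begin{lem}\label{l:free}
For every $\eta$, the conjugation action of $G_\eta$ on $P_\eta$ is free.
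\end{lem}

\begin{proof}
Let $\kappa$ be the residue field at $\eta$. Suppose that $\sigma\in P_\eta$ commutes with a non-trivial element of $G_\eta$. Absolute Galois groups in characteristic $p$ have no torsion.
So $\sigma$ centralizes a closed subgroup $T\subset G_\eta$ isomorphic to $\BZ_r$, for some prime $r$.

Suppose that $r=p$. The closed subgroup generated by $\sigma$ maps isomorphically onto $\Gal(k/\Fq)=\widehat\BZ$. Together with $T$ it therefore generates a subgroup
that contains $\BZ_p\times\BZ_p$. This is impossible, since the $p$-cohomological dimension of $\kappa$ is at most $1$, see \cite[II.2.2]{Se}.

Suppose that $r\neq p$, and let $L=\bar\kappa^T$. This field contains $k$. To $a\in L^\times$ Kummer theory attaches a homomorphism
$$c_a:T\to\BZ_r(1),\qquad \tau\mapsto\big(\tau(a^{1/r^n})/a^{1/r^n}\big)_n.$$
Since $L$ has a cyclic extension of degree $r$, we can choose $a$ with $c_a\neq0$. Since $a$ is algebraic over $\kappa$, we have $\sigma^m(a)=a$ for some $m\geq1$. Then for all $\tau\in T$,
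$$c_a(\tau)=c_{\sigma^m(a)}(\tau)=\sigma^m\big(c_a(\sigma^{-m}\tau\sigma^m)\big)=q^m\cdot c_a(\tau).$$
As $\BZ_r(1)$ has no torsion, this forces $c_a=0$, a contradiction.
\end{proof}

\begin{rem}
Nothing of this kind holds for the identity functor. In that case $P$ is replaced by $G$, the unit element is a fixed point, and the trace on $\Rep(G)$
contains all of $R\Gamma(G,\Lambda)$ as a direct summand.
\end{rem}

\ssec{Proof of Theorem \ref{t:discrete}}

\sssec{Step 1}

Let $\eta$ be a point with $P_\eta\neq\emptyset$. The category $\Shv(\eta)$ is generated by direct images of $\Lambda$ along finite \'etale covers.
Since \'etale cohomology commutes with limits of affine schemes, we obtain $\Shv(\eta)\simeq\Rep(G_\eta)$.

A free action of a profinite group on a profinite set admits a continuous section \cite[Lemma 5.6.5]{RZ}. So Lemma~\ref{l:free} gives
$P_\eta\simeq G_\eta\times(P_\eta/G_\eta)$. The module $C(P_\eta,\Lambda)$ is thus coinduced from the trivial subgroup, and Proposition~\ref{p:group} gives
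\begin{equation}\label{e:at a point}
\Tr(\eta)\simeq C(P_\eta,\Lambda)^{G_\eta},
\end{equation}
placed in degree $0$. By Proposition~\ref{p:pointwise}(b), this is also true when $P_\eta$ is empty.

Proposition~\ref{p:pointwise}(a) now shows that $H^i(\Tr(Y))=0$ for $i\neq0$, and that $\ev$ is injective.

\sssec{Step 2}

We claim that every $t_\eta\in H^0(\Tr(\eta))$ is the restriction of an element $t_U\in H^0(\Tr(U))$, for a smooth patch $U_0$, such that $\ev(t_U)$ is elementary.

We may assume that $P_\eta\neq\emptyset$. The group $G_\eta$ is the inverse limit of its quotients $G(U_0)$, where $U_0$ runs over the smooth affine patches. Hence
$\Rep(G_\eta)^c$ is the colimit of the categories $\Rep(G(U_0))^c$. So $t_\eta$ comes from $\Tr(\Phi,\Rep(G(U_0)))$ for some $U_0$, and the claim follows from Proposition~\ref{p:group}.

\sssec{Step 3}

Let $t\in H^0(\Tr(Y))$. By Step 2 and \eqref{e:colimit}, the function $\ev(t)$ is elementary on a patch at each point. By Sect.~\ref{sss:Noether}, it is definable.

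Conversely, let $f$ be definable, and let $\eta\in Y_0$. By \eqref{e:at a point}, the restriction of $f$ to $P_\eta$ is an element $t_\eta\in H^0(\Tr(\eta))$. Choose $t_U$ as in Step 2,
and shrink $U_0$ so that $f$ is elementary on it. The two elementary functions $f$ and $\ev(t_U)$ agree on $P_\eta$. Since $U_0$ is normal, the map $P_\eta\to P(U_0)$ is surjective.
So they agree on all of $\Typ(U_0)$.

Thus $f$ lies in the image of $\ev$ on each stratum of some stratification. By Lemma~\ref{l:additive}, it lies in the image of $\ev$. \qed[Theorem \ref{t:discrete}]

\section{$\ell$-adic coefficients}\label{s:adic}

In this section $\Lambda=\Qlb$, except in Sect.~\ref{ss:integral}. The argument of Sect.~\ref{s:discrete} no longer gives vanishing, because an $\ell$-adic sheaf need not be fixed by any power of Frobenius.
We work instead with the Hochschild complex built on the irreducible perverse sheaves.

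\ssec{Statement of the results}

\sssec{}\label{sss:quotient}

With a view to Sect.~\ref{s:stacks}, we allow a quotient stack $\CY_0=Z_0/H_0$, where $Z_0$ is a scheme and $H_0$ is a connected linear algebraic group. Let $\pi:Z\to\CY$ be the projection.
Frobenius points of $\CY_0$, evaluation maps and trace functions are defined as for schemes.

Let $\Sigma$ be a $\Phi$-stable set of isomorphism classes of irreducible perverse sheaves on $\CY$. Let $\Shv_\Sigma(\CY)$ be the ind-completion of the full stable subcategory of $D^b_c(\CY,\Qlb)$ generated by $\Sigma$.
If $\CY=Y$ is a scheme and $\Sigma$ consists of all the classes, this is $\Shv(Y,\Qlb)$.

Let $\Sigma^\Phi\subset\Sigma$ be the set of fixed elements, and choose a Weil structure $\alpha_L$ on each $L\in\Sigma^\Phi$. It is unique up to a scalar.
Call $L\in\Sigma$ \emph{arithmetic} if it is fixed by a positive power of $\Phi$.

\begin{thm}\label{t:rational}
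Put $\mathsf T:=\Tr(\Phi,\Shv_\Sigma(\CY))$.

\smallskip
\noindent{\em(a)} We have $H^i(\mathsf T)=0$ for $i<0$. The classes $\cl(L,\alpha_L)$, $L\in\Sigma^\Phi$, form a basis of $H^0(\mathsf T)$.

\smallskip
\noindent{\em(b)} The map $\ev\circ\,\pi^*$ from $H^0(\mathsf T)$ to the functions on $\Typ(Z_0)$ is injective.

\smallskip
\noindent{\em(c)} If all elements of $\Sigma$ are arithmetic, then $\mathsf T$ is concentrated in degree $0$.

\smallskip
\noindent{\em(d)} The space of coinvariants of $\Phi$ on $\bigoplus_{L\in\Sigma}\Ext^1(L,\Phi(L))$ embeds into $H^1(\mathsf T)$.
\end{thm}

For example, let $\CY=Y$ be a scheme and let $\Sigma$ consist of arithmetic sheaves. Then the local term map for $\Shv_\Sigma(Y)$ is an isomorphism if and only if
the trace functions of the elements of $\Sigma^\Phi$ form a basis of the functions on $Y_0(\Fq)$.

\begin{thm}\label{t:higher}
Let $Y_0$ be a scheme.

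\smallskip
\noindent{\em(a)} We have $H^i(\Tr(Y))=0$ for $i>\dim Y$.

\smallskip
\noindent{\em(b)} If $Y_0$ contains a geometrically irreducible curve, then $H^1(\Tr(Y))$ has uncountable dimension.
\end{thm}

\ssec{A filtration on the trace}

\sssec{}

Choose a representative of each class in $\Sigma$. For each representative $L$, choose an isomorphism between $\Phi(L)$ and the representative of its class.
Let $\CA$ be the full DG subcategory on the representatives. Then $\Phi$ becomes an automorphism of $\CA$ that permutes its objects.

Let $A$ be the graded category with the same objects and $A^n(L,L')=\Ext^n(L,L')$. We have $A^n=0$ for $n<0$, and $A^0$ consists of the scalar endomorphisms.

\sssec{}

The functor $V\mapsto(\tau^{\leq n}V)_n$, from complexes to filtered complexes, is right-lax symmetric monoidal. Applying it to the mapping complexes, we lift $\CA$, along with $\Phi$,
to a category enriched in filtered complexes. Form the complex \eqref{e:Hochschild} in filtered complexes.

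The functors of taking the colimit and the associated graded are symmetric monoidal and commute with colimits. So we obtain an exhaustive filtration
$$0=F_{-1}\to F_0\to F_1\to\dots\to\mathsf T,$$
whose associated graded is the twisted Hochschild complex of $A$.

\sssec{}\label{sss:normalized}

We pass to normalized chains. Then $F_n/F_{n-1}$ is represented by the complex $K(n)$ that is the direct sum of the spaces
\begin{equation}\label{e:word}
A^{n_1}(L_0,L_1)\otimes\dots\otimes A^{n_m}(L_{m-1},L_m)\otimes A^{n_0}(L_m,\Phi(L_0)),
\end{equation}
where $n_1,\dots,n_m\geq1$, $n_0\geq0$ and $n_0+\dots+n_m=n$. The space \eqref{e:word} is placed in degree $n-m$. In particular, $K(n)$ has no terms in negative degrees.

The automorphism $\Phi$ of $A$ acts on $K(n)$, and this action is homotopic to the identity. This is the formula $bB+Bb=1-T$ for paracyclic modules, see \cite[Sect. 2]{GJ}.

\begin{lem}\label{l:weights}
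Suppose that $\Phi^r$ fixes $L_0,\dots,L_m$, where $r\geq1$, and that $n>0$. Then $1$ is not an eigenvalue of $\Phi^r$ on the finite-dimensional space \eqref{e:word}.
\end{lem}

\begin{proof}
We measure weights by means of a fixed isomorphism $\Qlb\simeq\mathbb C$. Our choices endow each $L_i$ with a Weil structure over $\BF_{q^r}$, and $\Phi^{-r}$ acts on the $\Ext$ groups
as the geometric Frobenius of that field.

Since $H$ is connected, $\pi^*(L_i)$ is a shift of an irreducible perverse sheaf. So it is the intermediate extension of an irreducible lisse Weil sheaf, up to a shift.
After a constant twist, this lisse sheaf has determinant of finite order \cite[1.3.4]{De1}. It is then pure, by \cite[Proposition VII.7]{La} as completed in \cite{De2}.
By \cite[5.3.2]{BBD}, the complex $\pi^*(L_i)$ is pure of some real weight $w_i$.

The Weil structure on $\Phi(L_0)$ is the direct image under $\Frob$ of the one on $L_0$. So $\Phi(L_0)$ has weight $w_0$ as well.

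Let $L$ and $L'$ be pure of weights $w$ and $w'$. By \cite[5.1.14]{BBD}, the group $\Ext^b(\pi^*L,\pi^*L')$ has weights $\geq b+w'-w$. There is a spectral sequence
$$H^a(\on{pt}/H,\Qlb)\otimes\Ext^b(\pi^*L,\pi^*L')\Rightarrow\Ext^{a+b}(L,L'),$$
and $H^a(\on{pt}/H,\Qlb)$ is pure of weight $a$. Hence $A^j(L,L')$ has weights $\geq j+w'-w$.

In \eqref{e:word} the differences of weights add up to zero. So this space has weights $\geq n>0$.
\end{proof}

\begin{prop}\label{p:graded}
Let $n>0$. Then $H^i(K(n))=0$ for $i\leq0$. If all elements of $\Sigma$ are arithmetic, then $K(n)$ is acyclic.
\end{prop}

\begin{proof}
Let $K'(n)\subset K(n)$ be the subcomplex formed by the terms in which all the $L_i$ are arithmetic. It is the complex $K(n)$ for the set of arithmetic elements of $\Sigma$.
So $\Phi$ acts as the identity on its cohomology.

On the other hand, each term of $K'(n)$ is a direct sum of finite-dimensional $\Phi$-stable subspaces. By Lemma~\ref{l:weights}, the operator $\Phi-1$ is invertible on each of them.
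Hence $K'(n)$ is acyclic. This proves the second assertion.

It follows that $K(n)\to K''(n):=K(n)/K'(n)$ is a $\Phi$-equivariant quasi-isomorphism. So $\Phi$ acts as the identity on $H^0(K''(n))$. There are no terms in negative degrees,
so this group consists of $\Phi$-invariant vectors in the degree $0$ term of $K''(n)$.

That term is a direct sum indexed by tuples $(L_0,\dots,L_m)$ with a non-arithmetic member, and every such tuple has an infinite orbit under $\Phi$. An element of a direct sum has finitely many
non-zero components. So an invariant vector is zero.
\end{proof}

\ssec{Proof of Theorem \ref{t:rational}}

\sssec{}

The complex $F_0=K(0)$ is $\bigoplus_LA^0(L,\Phi(L))$, placed in degree $0$. It has the basis $\alpha_L$, $L\in\Sigma^\Phi$, and $\alpha_L$ maps to $\cl(L,\alpha_L)$.

By Proposition~\ref{p:graded}, the complex $\mathsf T/F_0$ has cohomology only in degrees $\geq1$, and it is zero in the situation of (c). This proves (a) and (c).

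\sssec{}

Similarly, $H^0(\mathsf T/F_1)=0$. So $H^1(F_1)=H^1(K(1))$ embeds into $H^1(\mathsf T)$. The complex $K(1)$ has two terms, in degrees $0$ and $1$. Both are equal to $\bigoplus_L\Ext^1(L,\Phi(L))$,
and the differential is $\pm(1-\Phi)$. This proves (d).

\sssec{}

The functor $\pi^*[\dim H]$ takes distinct irreducible perverse sheaves to distinct irreducible perverse sheaves. So for (b) it suffices to show that
the trace functions of the $\Phi$-invariant irreducible perverse sheaves on $Z$ are linearly independent on $\Typ(Z_0)$.

Consider a non-trivial linear relation among them. Choose a maximal one among the supports of the sheaves that occur in it. This support is irreducible and defined over $\Fq$.
Let $\eta\in Z_0$ be the corresponding generic point, so that $P_\eta\neq\emptyset$.

On $P_\eta$, only the sheaves with exactly this support contribute. Their generic stalks $V_L$ are pairwise non-isomorphic irreducible representations of $G_\eta$.
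A choice of a point in $P_\eta$ identifies $P_\eta$ with $G_\eta$, and the trace function of $L$ with $g\mapsto\on{tr}(g\,a_L,V_L)$, for some invertible $a_L\in\on{End}(V_L)$.
By the density theorem, $\Qlb[G_\eta]\to\prod_L\on{End}(V_L)$ is surjective. So these functions are linearly independent, a contradiction. \qed[Theorem \ref{t:rational}]

\ssec{Proof of Theorem \ref{t:higher}}

\sssec{}

By Proposition~\ref{p:pointwise}, for (a) it suffices to show that $H^i(\Tr(\eta))=0$ for $i>d$, where $\eta$ is a point with $P_\eta\neq\emptyset$ whose closure has dimension $d$.

The germs of lisse sheaves at the generic point form a Tannakian category. Let $\mathsf G$ be its group. By \cite[Lemma 2.1.1]{Be}, the category $\Shv(\eta)^c$ is the bounded derived category of finite-dimensional
representations of $\mathsf G$. In particular, $\Shv(\eta)$ is rigid.

By the K\"unneth formula, $\Shv(\eta)\otimes\Shv(\eta)$ is the analogous category for $\mathsf G\times\mathsf G$. By Shapiro's lemma, $\mult^R(\mathbf 1)$ is the regular representation $\mathcal O(\mathsf G)$,
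viewed as the filtered colimit of its finite-dimensional subrepresentations.

So \eqref{e:rigid} exhibits $\Tr(\eta)$ as a filtered colimit of complexes $R\Gamma(U,\CL)$, where $U_0$ is an affine patch and $\CL$ is a lisse sheaf in degree $0$. By Artin vanishing, these lie in degrees $\leq d$.

\sssec{}

For (b), let $X_0\subset Y_0$ be a smooth, geometrically irreducible, locally closed curve, with smooth compactification $\overline X_0$. Choose a rational function $f$ on $X_0$ whose zeros and poles include
$\overline X-X$ and are at least three in number. Let $U\subset X$ be their complement, and $j:U\to Y$ its embedding.

For a character $\chi$ of infinite order of the tame fundamental group of $\mathbb G_m$, let $\CL_\chi$ be the pullback along $f$ of the corresponding Kummer sheaf.
Its monodromy at $x\in\overline X-U$ is $\chi^{\on{ord}_x(f)}$, which is non-trivial. So $L_\chi:=j_!\CL_\chi[1]=j_*\CL_\chi[1]$ is an irreducible perverse sheaf.

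We have $\Phi(L_\chi)\simeq L_{\chi'}$, where $(\chi')^q=\chi$. Therefore
$$\Ext^1(L_\chi,\Phi(L_\chi))\simeq H^1(U,\CL_{\chi'/\chi}).$$
This group is non-zero, because the sheaf is tame and $U$ has negative Euler characteristic.

Comparing local monodromies, we see that no $L_\chi$ is arithmetic, and that the $L_\chi$ fall into uncountably many $\Phi$-orbits. Each of these orbits is free, so it contributes a non-zero direct summand
to the coinvariants in Theorem~\ref{t:rational}(d). \qed[Theorem \ref{t:higher}]

\sssec{Example}

Let $X_0$ be a smooth geometrically connected curve, with generic point $\eta$. Then the filtration describes the whole trace.

By Lemma~\ref{l:additive} and \eqref{e:colimit}, we have $H^1(\Tr(X))=H^1(\Tr(\eta))$. This is the colimit, over the affine patches $U_0$, of $H^1(\Tr(\Phi,\Shv_\Sigma(U)))$, where $\Sigma$ consists of the lisse objects.
For this $\Sigma$ we have $A^n=0$ for $n\geq2$. So for $n>0$ the complex $K(n)$ is $W_n\xrightarrow{1-t}W_n$, in degrees $0$ and $1$, where
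$$W_n=\bigoplus_{L_0,\dots,L_{n-1}}\Ext^1(L_0,L_1)\otimes\dots\otimes\Ext^1(L_{n-1},\Phi(L_0))$$
and $t(a_1\otimes\dots\otimes a_n)=a_2\otimes\dots\otimes a_n\otimes\Phi(a_1)$.

By Proposition~\ref{p:graded}, the map $1-t$ is injective. Hence $H^1(\Tr(\Phi,\Shv_\Sigma(U)))$ has an exhaustive filtration with subquotients $W_n/(1-t)W_n$, $n\geq1$.

\ssec{Integral coefficients}\label{ss:integral}

We now compare Theorems \ref{t:discrete} and \ref{t:rational}.

\begin{thm}\label{t:integral}
Let $Y_0$ be a scheme, and put $M:=\Tr(\Frob_*,\Shv(Y,\BZ_\ell))$.

\smallskip
\noindent{\em(a)} The group $H^i(M)$ is zero for $i<0$, and is a $\Ql$-vector space for $i>0$.

\smallskip
\noindent{\em(b)} The map $\ev$ identifies $H^0(M)$ with the module of those $\BZ_\ell$-valued functions on $\Typ(Y_0)$ that are linear combinations of trace functions of Weil $\Qlb$-sheaves.

\smallskip
\noindent{\em(c)} For every $n$, reduction of functions is an isomorphism $H^0(M)/\ell^n\simeq\Def(Y_0,\BZ/\ell^n)$.
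\end{thm}

\begin{proof}
The functor $\Shv(Y,\BZ_\ell)\otimes_{\BZ_\ell}\BZ/\ell^n\to\Shv(Y,\BZ/\ell^n)$ is fully faithful, since $\CHom$ between constructible complexes commutes with reduction.
It is an equivalence, since the generators $j_!(\BZ/\ell^n)$ lift. By Sect.~\ref{sss:Hochschild} and Theorem~\ref{t:discrete},
$$\on{Cone}(M\overset{\ell^n}\to M)\simeq\Def(Y_0,\BZ/\ell^n).$$

Completion of constructible complexes gives a map of traces $\Def(Y_0,\BZ)\to H^0(M)$, compatible with $\ev$. Here we use Theorem~\ref{t:discrete} for $\Lambda=\BZ$.
Since $\Def(Y_0,\BZ)\to\Def(Y_0,\BZ/\ell^n)$ is surjective, so is $H^0(M)\to\Def(Y_0,\BZ/\ell^n)$.

The long exact sequence now gives (c). It also shows that $\ell$ is injective on $H^0(M)$ and bijective on $H^i(M)$ for $i\neq0$.
As $M\otimes_{\BZ_\ell}\Qlb\simeq\Tr(\Phi,\Shv(Y,\Qlb))$, point (a) follows from Theorem~\ref{t:rational}(a).

By Theorem~\ref{t:rational}(a,b), the map $\ev$ identifies $H^0(M)[1/\ell]$ with the $\Ql$-valued functions in the span of the trace functions.
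By (c), an element of $H^0(M)$ is divisible by $\ell^n$ whenever its function is. This proves (b).
\end{proof}

\section{The case of $\Bun_G$}\label{s:stacks}

On a stack, the category $\Shv(\CY,\Qlb)$ of \cite[Sect. A.1]{GKRV} is defined as a limit over affine schemes. It differs from the ind-completion of $D^b_c(\CY,\Qlb)$, which is the category treated in Theorem~\ref{t:rational}.
In this section we show that the trace of Frobenius does not see the difference.

\ssec{Statement of the result}

\sssec{}

Let $\CY_0$ be an increasing union of open substacks, each of the form $Z_0/H_0$ as in Sect.~\ref{sss:quotient}.

The main example is $\Bun_G$, for a smooth projective curve and a split connected reductive group $G$, with a level structure along any finite subscheme.
Indeed, a quasi-compact open substack becomes a scheme after a sufficiently deep level structure is added \cite[Lemma 3.1]{Va}. The group of changes of the additional level structure is connected and linear.

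We say that a complex on $\CY$ has \emph{quasi-compact support} if it is the extension by zero of a bounded constructible complex on a quasi-compact open substack.

\begin{thm}\label{t:stacks}
The complex $\Tr(\Frob_*,\Shv(\CY,\Qlb))$ has no cohomology in negative degrees. Evaluation at the Frobenius points of $\CY_0$ identifies its $H^0$ with the span of the trace functions of Weil complexes with quasi-compact support.
\end{thm}

Thus an element of $H^0(\Tr(\Frob_*,\Shv(\Bun_G,\Qlb)))$ is a family of automorphic functions, one on $\Bun_G(\Omega^\sigma)$ for each $(\Omega,\sigma)$, given by a single linear combination of sheaves.
The local term map retains only the member of this family that lives on $\Bun_G(\Fq)$.

\ssec{Proof of Theorem \ref{t:stacks}}

\sssec{}

Assume first that $\CY=Z/H$. The functor $\pi^!$ is continuous and conservative. So $\Shv(\CY,\Qlb)$ is compactly generated by the objects $\pi_!(\CF)$, $\CF\in D^b_c(Z,\Qlb)$. These lie in $D^b_c(\CY,\Qlb)$.

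Let $\CC$ be the ind-completion of $D^b_c(\CY,\Qlb)$. We can thus identify $\Shv(\CY,\Qlb)$ with the subcategory of $\CC$ generated by the objects $\pi_!(\CF)$. Let $\CQ$ be the quotient category. We will show that
\begin{equation}\label{e:quotient}
\Tr(\Phi,\CQ)=0.
\end{equation}
By Sect.~\ref{sss:localization}, this gives $\Tr(\Phi,\Shv(\CY,\Qlb))\simeq\Tr(\Phi,\CC)$, compatibly with evaluation. The theorem for $Z/H$ then follows from Theorem~\ref{t:rational}(a,b).

\sssec{}

By the projection formula, $\Shv(\CY,\Qlb)$ is an ideal in $\CC$ for the usual tensor product. So $\CQ$ is symmetric monoidal, its unit is compact, and its tensor product preserves compactness.
By \cite[Sects. 3.3 and 3.4]{GKRV}, the complex $\Tr(\Phi,\CQ)$ is an algebra. Its unit is the image of the class $\mathbf 1\in H^0(\Tr(\Phi,\CC))$ of the constant sheaf.

Consider the Weil complex $\pi_!(\Qlb)$. By base change, $\pi^*\pi_!(\Qlb)$ is the constant complex with fiber $R\Gamma_c(H,\Qlb)$. Its trace function is the constant $|H_0(\Fq)|$. By Theorem~\ref{t:rational}(b),
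$$\cl(\pi_!(\Qlb))=|H_0(\Fq)|\cdot\mathbf 1\quad\text{in }H^0(\Tr(\Phi,\CC)).$$
The object $\pi_!(\Qlb)$ vanishes in $\CQ$. So the unit of $\Tr(\Phi,\CQ)$ is zero, which proves \eqref{e:quotient}.

\sssec{}

In general, $\Shv(\CY,\Qlb)$ is the limit of the categories $\Shv(\CU,\Qlb)$ over the given open substacks $\CU$. Passing to left adjoints, it is also their filtered colimit along the functors of extension by zero.
These functors are morphisms of pairs. By Sect.~\ref{sss:Hochschild},
$$\Tr(\Phi,\Shv(\CY,\Qlb))\simeq\underset{\CU}{\on{colim}}\,\Tr(\Phi,\Shv(\CU,\Qlb)).$$
Under evaluation, the transition maps become extension of functions by zero. The theorem therefore follows from the case already treated. \qed[Theorem \ref{t:stacks}]

\begin{thebibliography}{AGKRRV}

\bibitem[Ac]{Ac} P.~Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. \textbf{210} (2017).

\bibitem[AGKRRV]{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, \emph{Automorphic functions as the trace of Frobenius}, arXiv:2102.07906.

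\bibitem[Ax]{Ax} J.~Ax, \emph{The elementary theory of finite fields}, Ann. of Math. \textbf{88} (1968).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BCHN]{BCHN} D.~Ben-Zvi, H.~Chen, D.~Helm and D.~Nadler, \emph{Coherent Springer theory and the categorical Deligne--Langlands correspondence}, Invent. Math. \textbf{235} (2024).

\bibitem[Be]{Be} A.~Beilinson, \emph{On the derived category of perverse sheaves}, in: Lecture Notes in Math. \textbf{1289} (1987).

\bibitem[BH]{BH} \"O.~Beyarslan and E.~Hrushovski, \emph{On algebraic closure in pseudofinite fields}, J. Symbolic Logic \textbf{77} (2012).

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015).

\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. \textbf{152} (2016).

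\bibitem[De1]{De1} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[De2]{De2} P.~Deligne, \emph{Finitude de l'extension de $\mathbb Q$ engendr\'ee par des traces de Frobenius, en caract\'eristique finie}, Mosc. Math. J. \textbf{12} (2012).

\bibitem[FJ]{FJ} M.~Fried and M.~Jarden, \emph{Field arithmetic}, 3rd edition, Springer (2008).

\bibitem[GJ]{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. \textbf{445} (1993).

\bibitem[GKRV]{GKRV} D.~Gaitsgory, D.~Kazhdan, N.~Rozenblyum and Y.~Varshavsky, \emph{A toy model for the Drinfeld--Lafforgue shtuka construction}, Indag. Math. \textbf{33} (2022), 39--189; arXiv:1908.05420.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol. I}, AMS (2017).

\bibitem[GRV]{GRV} D.~Gaitsgory, N.~Rozenblyum and Y.~Varshavsky, \emph{Applications of (higher) categorical trace: the definition of AGCat}, arXiv:2512.21726.

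\bibitem[GV]{GV} D.~Gaitsgory and Y.~Varshavsky, \emph{Local terms for the categorical trace}, Adv. Math. \textbf{470} (2025); arXiv:2012.14257.

\bibitem[HSS]{HSS} M.~Hoyois, S.~Scherotzke and N.~Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. \textbf{309} (2017).

\bibitem[La]{La} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002).

\bibitem[RZ]{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd edition, Springer (2010).

\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer (1997).

\bibitem[Va]{Va} Y.~Varshavsky, \emph{Moduli spaces of principal $F$-bundles}, Selecta Math. \textbf{10} (2004).

\end{thebibliography}

\end{document}
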